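\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\def\C{\mathbb{C}}\def\P{\mathbb{P}}\def\Z{\mathbb{Z}}
\def\cD{\mathcal{D}}\def\cO{\mathcal{O}}\def\cP{\mathcal{P}}
\def\di{\partial}\def\de{\delta}\def\De{\Delta}\def\ep{\epsilon}\def\la{\lambda}\def\si{\sigma}
\def\Om{\Omega}\def\smin{\setminus}
\DeclareMathOperator{\Nash}{Nash}\DeclareMathOperator{\dist}{dist}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\title[Nash transforms of LNE germs]{Realizing sandwiched singularities on Nash transforms of Lipschitz normally embedded germs\\ (and Nash transforms that are not normally embedded)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\setcounter{secnumdepth}{3}\setcounter{tocdepth}{1}

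\begin{abstract}
Let $X$ be a reduced complex-analytic surface germ that is Lipschitz normally embedded (LNE). Fantini and Pichon asked whether, for $X$ with an isolated singularity, the Nash transform of $X$ has only LNE singularities. We answer in the negative, and we determine all the singularities that occur. These are exactly the sandwiched ones.

Every sandwiched singularity, with prescribed analytic type, lies on the normalized Nash transform of an isolated LNE hypersurface germ in $(\C^3,o)$. The hypersurface is given by an explicit equation. The same holds for the $k$-th iterate of the transform, for each $k$.

The converse statement was known for normal germs. We extend it to surface germs with arbitrary singularities.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{} A complex-analytic germ $X\subset(\C^N,o)$ carries two distances. The outer one is $\|p-q\|$. The inner one, $d_X(p,q)$, is the infimum of lengths of paths in $X$. The germ is called {\em Lipschitz normally embedded} (LNE) if $d_X(p,q)\le K\|p-q\|$ for a constant $K$ and all $p,q\in X$ near $o$, \cite{BM}. This property does not depend on the embedding.

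A curve germ is LNE iff its branches are smooth and pairwise non-tangent. For surfaces there is no such list. The tangent cone of an LNE germ is reduced, \cite{FS}. A criterion for normal surfaces, via test curves, was obtained in \cite{NPP1}. It gave two classes of LNE germs: the minimal singularities, \cite{NPP2}, and the super-isolated singularities with LNE tangent cone, \cite{MP}. In \cite{BFP} the generic polar curve of a normal LNE surface was computed from the topology, and an example outside these two classes was found.

Surfaces can be resolved by normalized point blowups, or by normalized Nash transforms. The second process first reduces any singularity to sandwiched ones, \cite{Hironaka}, and then resolves these, \cite{Spivakovsky}. Does the LNE property survive these operations? For the point blowup it does not, see \cite[\S3]{FP}. The other case was left open.

\medskip\noindent{\bf Question} (Fantini--Pichon, \cite[Question 3.2]{FP}). {\em Let $X$ be an LNE complex surface germ with an isolated singularity. Are all the singularities of its Nash transform LNE?}\medskip

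The answer is positive for minimal singularities, by \cite[III.5.4]{Spivakovsky} and \cite{NPP2}. The closest general result is \cite[Corollary 4.7]{BFP}: the normalized Nash transform of a normal LNE surface has only sandwiched singularities. Sandwiched singularities are rational, and a rational singularity is LNE iff it is minimal, \cite{NPP2}. Thus the question is whether ``sandwiched'' can be improved to ``minimal''.

We show that it cannot be improved at all.

\subsection{The singularities of the Nash transform}
Denote the normalized Nash transform by $\Nash(X)$, and its iterates by $\Nash^k(X)$.

\subsubsection{} The main result is a realization statement.
\\{\bf Theorem \ref{Thm.Realization}.} {\em Every sandwiched singularity is analytically isomorphic to a germ of $\Nash(X)$, for some LNE hypersurface $X\subset(\C^3,o)$ with an isolated singularity.}

The equation of $X$ is written down from the Puiseux data of the sandwiched singularity, \S\ref{Sec.Equation}. Further transforms do not shrink the class.
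\\{\bf Corollary \ref{Thm.Iterated}.} {\em The same holds for $\Nash^k(X)$, for each fixed $k\ge1$.}

For example (\S\ref{Sec.Example}):
\begin{itemize}
\item The germ $V\big(z(y^2+z^2-x^3)-2x^5y\big)$ is LNE, while its normalized Nash transform is not. Its multiplicity, three, is the least possible for a normal germ with this property.
\item Replace here $x^5$ by $x^e$, with $e=5\cdot2^{k-1}$. One gets an LNE germ for which none of $\Nash(X),\dots,\Nash^k(X)$ is LNE.
\end{itemize}

\subsubsection{} In the opposite direction we remove the normality assumption from the result of \cite{BFP}.
\\{\bf Theorem \ref{Thm.Converse}.} {\em Let $X$ be a reduced LNE surface germ, possibly reducible, possibly with a non-isolated singularity. Then all the singularities of $\Nash(X)$ are sandwiched.}

The proof goes via the discriminant of a covering $X\to(\C^2,o)$. It uses neither \cite{BFP} nor a resolution of $X$.

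Altogether: {\em a normal surface singularity lies on the normalized Nash transform of an LNE surface germ iff it is sandwiched.}

\subsection{The structure of the paper}
\begin{itemize}
\item[\S2] collects the tools.
\begin{itemize}
\item[\S\ref{Sec.Injective}] treats the maps that are injective off a curve.
\item[\S\ref{Sec.Data}] presents a sandwiched germ as the complement of several horns in $\C^2$, and tells how to recognize it on a Nash transform.
\item[\S\ref{Sec.Zooms}] gives a condition for a family of plane curves to be uniformly LNE.
\item[\S\ref{Sec.Operator}] defines an operator that turns parallel lines into a curve with distinct asymptotic directions.
\item[\S\ref{Sec.Coverings}] produces short paths between the sheets of a covering.
\end{itemize}
\item[\S3] contains the proofs of the theorems.
\begin{itemize}
\item[\S\ref{Sec.Equation}] defines the hypersurface $X$. Roughly, one takes the plane $V(z)$ and a second surface that crosses it along the cores of the horns. Then one opens the intersection into necks whose widths are those of the horns.
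\item[\S\ref{Sec.Realization}] verifies that $X$ is LNE. Outside the horns the first sheet remains almost horizontal. Hence the Nash transform gathers it at one point, and this point is the prescribed singularity.
\item[\S\ref{Sec.Iterated}] treats the iterated transforms, and gives the examples.
\item[\S\ref{Sec.Converse}] proves the converse, and shows that it fails in dimension three.
\end{itemize}
\end{itemize}

\subsection{Notations and conventions}\label{Sec.Notations}
\begin{enumerate}[\bf i.]
\item Germs are identified with small representatives. A surface is a reduced complex space of pure dimension two. We write $V(f)$ for the zero set of $f$.
\item The Nash modification of an $n$-dimensional $X\subset\C^N$ is the closure in $X\times Gr(n,\C^N)$ of the set of pairs $(p,T_pX)$, with $p$ a smooth point. Its normalization is $\Nash(X)$. The construction is local and does not depend on the embedding.
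\item Take a sequence of point blowups $S\to(\C^2,o)$ and a connected union $A$ of exceptional curves. Contract $A$ to a normal point. The germs obtained in this way are called {\em sandwiched}. (The smooth germ is among them.) They are rational, \cite[\S II.1]{Spivakovsky}.
\item A rational surface singularity is {\em minimal} if its fundamental cycle is reduced. Then each exceptional curve $E$ of the minimal resolution meets at most $-E^2$ other exceptional curves. We use \cite[Theorem 1.2]{NPP2}: {\em a rational surface singularity is LNE iff it is minimal.}
\item The {\em leading form} of a polynomial is its homogeneous part of highest degree. A {\em critical zero} of a function is a point where both the function and its differential vanish.
\end{enumerate}

\section{Preparations}

\subsection{Maps that are injective off a curve}\label{Sec.Injective}
Let $\Phi:(Y,P)\to(Y',P')$ be a holomorphic map of normal surface germs, injective off a curve. We use the following form of Zariski's main theorem:
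\begin{equation}\label{Eq.ZMT}
\text{if $\Phi$ contracts no curve to $P'$, then $\Phi$ is an isomorphism.}
\end{equation}
Indeed, in this case $\Phi$ is finite of degree one, and its target is normal.

The next statement is a variant of the characterizations in \cite[\S II.1]{Spivakovsky} and \cite{FFR}.

\begin{Lemma}\label{Thm.Injective.Sandwiched}
Suppose a normal surface germ admits a holomorphic map $\Phi:(Y,P)\to(\C^2,o)$ that is injective off a curve. Then $(Y,P)$ is sandwiched.
\end{Lemma}
\begin{proof}
Let $\{C_i\}$ be the curve branches in $\Phi^{-1}(o)$. For a sequence of point blowups $S\to(\C^2,o)$ consider the meromorphic map $Y\dashrightarrow S$. It is holomorphic off $P$, and its Jacobian is not identically zero. If it sends some $C_i$ to a point, blow up this point. By the chain rule the order of the Jacobian along $C_i$ drops, and the orders along the other branches do not grow. Thus, after finitely many steps, no $C_i$ is contracted.

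Let $\Gamma$ be the normalized graph of $Y\dashrightarrow S$, and let $A\subset\Gamma$ be the fibre over $P$. This fibre is connected, as $Y$ is normal. The map $\Gamma\to S$ is finite on $A$ and is non-constant on the strict transforms of the $C_i$. By \eqref{Eq.ZMT} it is a local isomorphism at each point of $A$. Being injective on a dense open set, it embeds a neighborhood of $A$ into $S$. The image of $A$ is either a point or a connected union of exceptional curves. Finally, $Y$ is obtained from $\Gamma$ by contracting $A$.
\end{proof}

\subsection{Sandwiched germs as complements of horns}\label{Sec.Data}
\begin{Definition}
A {\em sandwich datum} consists of:
\begin{itemize}
\item a non-trivial sequence of point blowups $\si:S_0\to(\C^2,o)$;
\item a finite non-empty set $\{Q\}$ of smooth points of the curve $\si^{-1}(o)$;
\item a smooth curve germ $C_Q$ at each $Q$, transverse to $\si^{-1}(o)$.
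\end{itemize}
Blow up the points $Q$, to get $S\to S_0$ with the exceptional curves $E_Q$. Let $A\subset S$ be the strict transform of $\si^{-1}(o)$. Contracting $A$ gives the {\em associated germ} $(Z,o)$.
\end{Definition}
Every singular sandwiched germ is analytically isomorphic to such a germ $(Z,o)$. Indeed, by \cite[Corollary II.1.14]{Spivakovsky} (see also \cite[\S1]{dJvS}) one can assume in \S\ref{Sec.Notations}.iii that all the exceptional curves outside $A$ are $(-1)$-curves. These are pairwise disjoint, by negative definiteness. Each meets $A$ once, as the dual graph is a tree. Blowing them down gives $S_0$.

The map $Z\to\C^2$ is an isomorphism off (the images of) the curves $E_Q$. We identify the points of $Z\smin\cup E_Q$ with their images in $\C^2$.

\subsubsection{The Puiseux data} Take linear coordinates $(x,y)$ on $\C^2$, with $x$ generic. Then $y/x$ is holomorphic at each $Q$. Choose local coordinates $(u,s')$ at $Q$ such that $x=u^m$ and $C_Q=V(s')$. The Jacobian of $\si$ vanishes only along $V(u)$, hence $\di y/\di s'=u^n\cdot(\text{unit})$. Integrating in $s'$ we get local coordinates $(u,s)$ with
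\begin{equation}\label{Eq.Chart}
x=u^m,\qquad y=\gamma(u)+u^ns,\qquad C_Q=V(s).
\end{equation}
Here $n\ge m$ and $ord\,\gamma\ge m$. The integers $m,n$ depend on $Q$, but not on the choice of $(x,y)$. Namely, $m$ and $m+n-1$ are the orders along $V(u)$ of the maximal ideal and of the Jacobian.

Fix a small $x\ne0$. Each point $Q$ and each root $u$ of $u^m=x$ give the pair
\[
y_j:=\gamma(u),\qquad \rho_j:=u^{n+1}.
\]
Number all these pairs by $j=1,\dots,d$. They are convergent power series in a common root of $x$, and the monodromy permutes them. One has $y_j=O(x)$, $\rho_j=O(x)$, and the derivatives of $y_j,\rho_j$ in $x$ are bounded.

The affine line $E_Q\smin A$ lies in the chart $(u,\eta)$ of $S$, where $\eta=s/u$. In this chart
\begin{equation}\label{Eq.Chart.EQ}
y=y_j+\rho_j\eta,\qquad E_Q=V(u).
\end{equation}
The point $E_Q\cap A$ corresponds to $\eta=\infty$.

\begin{Lemma}\label{Thm.Horns}
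\begin{enumerate}
\item For $i\ne j$ one has $\rho_j=o(y_i-y_j)$ as $x\to0$.
\item A sequence $(x,y)\to o$, with $x\ne0$, converges in $Z$ to the point $o\in Z$ iff $\min_j|y-y_j|/|\rho_j|\to\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Take disjoint charts \eqref{Eq.Chart}, of the form $\{|u|,|s|<\ep\}$. Let $u_j$ be the root that defines $y_j$. The map $\si$ is injective off $\si^{-1}(o)$. Therefore $(x,y_i)$ does not lie in the image of the disc $\{u=u_j,\ |s|<\ep\}$. This means $|y_i-y_j|\ge\ep|u_j|^n$.

(2) The sequence converges to $o\in Z$ iff its lift to $S$ has no accumulation point on the lines $E_Q\smin A$. By \eqref{Eq.Chart.EQ} such a point exists iff some $(y-y_j)/\rho_j$ is bounded along a subsequence.
\end{proof}

\subsubsection{Recognizing $(Z,o)$ on a Nash transform}
\begin{Lemma}\label{Thm.Recognition}
Let $X\subset(\C^N,o)$ be a surface germ, and let $\psi=(x,y,\phi_3,\dots,\phi_N):(Z,o)\to X$ be a holomorphic map. Suppose:
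\begin{enumerate}[\bf i.]
\item the derivatives $\di_x\phi_i$, $\di_y\phi_i$ are bounded near $o\in Z$ (hence extend holomorphically);
\item for each $Q$ at least one of these derivatives is non-constant on $E_Q$.
\end{enumerate}
Then $(Z,o)$ is isomorphic to the germ of $\Nash(X)$ at a point over $o$.
\end{Lemma}
\begin{proof}
Off $\cup E_Q$ the map $\psi$ is an injective immersion. Thus the generic point of its image is a smooth point of $X$, and the tangent plane there is the graph of the matrix $[\di_x\phi_i,\di_y\phi_i]$. By i. the map $\psi$ lifts to the Nash modification. As $Z$ is normal, it lifts further to $\Nash(X)$. This lift is injective off $\cup E_Q$, and by ii. it contracts none of the $E_Q$. Apply \eqref{Eq.ZMT}.
\end{proof}

\subsection{Families of plane curves that are uniformly LNE}\label{Sec.Zooms}
Let $\{G_x\}\subset\C[y,z]$ be non-zero polynomials of bounded degree, with $x$ in a punctured disc. A {\em zoom} of this family is a non-zero polynomial of the form
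\[
\bar G(\eta,\zeta)=\lim_{l\to\infty}\la_l\cdot G_{x_l}\big(p_l+r_l\cdot(\eta,\zeta)\big),\qquad x_l\to0,\quad p_l\in\C^2,\quad r_l,\la_l\in\C^*.
\]
We call $p_l$ the centres and $r_l$ the radii of the zoom.

\begin{Lemma}\label{Thm.Zoom.Criterion}
Suppose the leading form of each zoom is square-free. Then there exists $K$ such that $d_{V(G_x)}(p,q)\le K\|p-q\|$ for all small $x\ne0$ and all $p,q\in V(G_x)$.
\end{Lemma}
\begin{proof}
Otherwise there are $x_l\to0$ and $p_l,q_l\in V(G_{x_l})$ for which the ratio of the two distances tends to infinity. Rescale with the centres $p_l$ and the radii $\|p_l-q_l\|$. Normalize the coefficients and pass to a subsequence. We get polynomials $H_l\to\bar G$. Each curve $V(H_l)$ contains the origin and a unit vector, and their inner distance tends to infinity.

The leading form of $\bar G$ defines a union of distinct lines. It cuts each sphere transversally, in a link whose components have pairwise linking numbers $+1$. By the stability of transverse intersections the same holds for $V(\bar G)$ on the boundary of a large closed ball $B$. Then it holds on $\di B$ also for $V(H_l)$, $l\gg1$.

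Each connected component of $V(H_l)\cap B$ reaches $\di B$, as $\C^2$ contains no compact curves. Two distinct components would be disjoint $2$-chains in $B$ whose boundaries have a positive linking number. This is impossible. Thus $V(H_l)\cap B$ is connected.

The inner diameter of a connected semialgebraic subset of $B$ is bounded in terms of its complexity and of the radius of $B$, \cite[Chapter 4]{YC}. This bound does not depend on $l$, a contradiction.
\end{proof}

\subsection{The operator $\cD$}\label{Sec.Operator}
Fix $D\ge1$ and $c=(c_1,\dots,c_D)\in\C^D$. For a polynomial $F(y)$ of degree $\le D$ put
\[
\cD F(y,z):=F(y)+\sum_{i=1}^Dc_i\cdot z^i\cdot F^{(i)}(y).
\]
(Operators of this shape are used to split multiple roots of hyperbolic polynomials, \cite{Nuij}.) The operator $\cD$ commutes with the substitutions $(y,z)\to(b+ry,rz)$. If $F$ is monic of degree $e$, then the leading form of $\cD F$ is $\cD(y^e)$.

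\begin{Lemma}\label{Thm.Generic.c}
Let $\cP$ be a finite set of monic polynomials of degrees between $1$ and $D$, containing $y,y^2,\dots,y^D$. For generic $c$ one has:
\begin{enumerate}
\item for each $F\in\cP$ the polynomial $\cD F$ has no critical zeros off $V(z)$;
\item the forms $z\cdot\cD(y^e)$, $e\le D$, are square-free.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $\deg F=e$. Then $\di(\cD F)/\di c_e=e!\cdot z^e$. Thus $(c,y,z)\to\cD F$ is a submersion on $\{z\ne0\}$, and the parametric transversality theorem applies.

(2) The form $\cD(y^e)$ is not divisible by $z$. A multiple factor would give a line of critical zeros, contradicting (1).
\end{proof}

\subsection{Short paths between the sheets of a covering}\label{Sec.Coverings}
Let $\Sigma\subset\C$ consist of $s\ge1$ points, and put $\de(y)=\dist(y,\Sigma)$. Take an unramified covering $\pi:Y\to\C\smin\Sigma$ of degree $p$. We measure the paths on $Y$ by the {\em quasi-hyperbolic} metric, $|dy|/\de(y)$.

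\begin{Lemma}\label{Thm.Short.Paths}
There is a constant $L=L(p,s)$ with the following property. Suppose $\pi$ is not injective on a path-connected subset $B\subset Y$. Then there exist $b\in B$ and $q\ne q'\in Y$, such that $\pi(q)=\pi(q')$ and $b$ is joined to both $q$ and $q'$ by paths of quasi-hyperbolic length $\le L$.
\end{Lemma}
\begin{proof}
Put $r_l=2^lr_0$ for $l\in\Z$. For generic $r_0>0$ each level $\{\de=r_l\}$ is a finite union of disjoint Jordan curves. Call the connected components of the sets $\{r_l\le\de\le r_{l+1}\}$ {\em blocks}. Take the graph whose vertices are the blocks and whose edges are these curves. Each curve separates the plane, thus the graph is a tree.

Consider those components of the preimages of blocks that meet $B$. Their adjacency graph is connected. Suppose each of them maps homeomorphically onto its block. Then this graph maps to the tree locally injectively, hence isomorphically onto a subtree. Then $\pi$ is injective on the union of these components, contrary to the assumption.

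Thus some component $\beta$ contains a point $b\in B$ and two points $q\neq q'$ of one fibre. The block $\pi(\beta)$ is a connected subset of the union of $s$ discs of radius $2r_l$. Hence its Euclidean diameter is at most $4sr_l$. Cover it by $\nu$ open discs of radius $r_l/4$, with the centres in the block. Here $\nu$ depends on $s$ only. Then $\beta$ is covered by $p\nu$ lifted discs, each of quasi-hyperbolic diameter $<1$. As $\beta$ is connected, one can take $L=p\nu$.
\end{proof}

\section{Nash transforms of LNE germs}

\subsection{The hypersurface of a sandwich datum}\label{Sec.Equation}
Fix a sandwich datum, with the associated germ $(Z,o)$ and the pairs $(y_j,\rho_j)$, $j=1,\dots,d$. By Lemma \ref{Thm.Horns} the Puiseux series $\rho_i/(y_i-y_j)$ have positive orders. Therefore we can fix $M\ge1$ such that
\begin{equation}\label{Eq.Choice.of.M}
\frac{\rho_i^{M+1}}{(y_i-y_j)^M}=o(\rho_j)\qquad\text{for all } i\ne j.
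\end{equation}
(This condition prevents a wide neck from disturbing a narrow one.) Put $D=Md$ and
\[
f:=\prod_{j=1}^d(y-y_j)^M,\qquad\qquad h:=\sum_{j=1}^d\frac{\rho_j^{M+1}}{(y-y_j)^M}.
\]
Both $f$ and $fh$ are polynomials in $y$. Their coefficients are bounded and monodromy-invariant. Thus $f,fh\in\C\{x\}[y]$.

For $i\ne j$ take the limits $b_l=\lim_{x\to0}\frac{y_l-y_j}{y_i-y_j}$, and put $F_{ij}(y)=\prod_{b_l\ne\infty}(y-b_l)^M$. Let $\cP$ consist of all the $F_{ij}$ and of $y,\dots,y^D$. Choose $c$ that satisfies the conclusions of Lemma \ref{Thm.Generic.c}. Define
\begin{equation}\label{Eq.G}
G:=z\cdot\cD f-f\cdot h\in\C\{x\}[y,z],\qquad\qquad X:=V(G)\subset(\C^3,o).
\end{equation}
For $c=0$ this equation has the form $zf(x,y)=g(x,y)$, as do the projections of sandwiched singularities in \cite{dJvS}. The terms with $c_i$ are added to make the surface LNE.

\subsection{The realization theorem}\label{Sec.Realization}
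\begin{Theorem}\label{Thm.Realization}
The germ $X$ of \eqref{Eq.G} is LNE and has an isolated singularity. The germ $(Z,o)$ is isomorphic to the germ of $\Nash(X)$ at a point over $o$.

In particular, every sandwiched singularity lies on the normalized Nash transform of an isolated LNE hypersurface germ in $(\C^3,o)$.
\end{Theorem}
\begin{proof}
Consider $G$ as a family of polynomials $G_x(y,z)$.
\begin{itemize}
\item In Steps 1 and 2 we list the zooms of this family. It follows that the sections $X\cap\{x=const\}$ are uniformly LNE.
\item In Step 3 we pass from the sections to $X$.
\item In Step 4 we construct the almost horizontal sheet, and apply Lemma \ref{Thm.Recognition}.
\end{itemize}
In Steps 1 and 2 the limits are taken along a sequence $x\to0$, $x\neq0$. We omit its index, and pass to subsequences freely.

\medskip\noindent{\bf Step 1.} Take the centres $(y_j,0)$, for a fixed $j$, and radii $r$ with $\rho_j=O(r)$. We can assume that the following limits exist:
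\[
\kappa=\lim\frac{\rho_j}{r}\in\C,\qquad\qquad a_i=\lim\frac{y_i-y_j}{r}\in\C\cup\{\infty\}.
\]
Put $J=\{i\,|\ a_i\ne\infty\}\ni j$ and $F(\eta)=\prod_{i\in J}(\eta-a_i)^M$. Lemma \ref{Thm.Horns}(1) gives:
\begin{equation}\label{Eq.J.big}
\text{if $|J|\ge2$, then $\rho_i=o(r)$ for all $i\in J$, and in particular $\kappa=0$.}
\end{equation}
Substitute $y=y_j+r\eta$, $z=r\zeta$, and put $\la=r^{M|J|}\prod_{i\notin J}(y_j-y_i)^M$. Then $f/\la\to F$, and hence $z\cdot\cD f/(r\la)\to\zeta\cdot\cD F$. The $i$-th summand of $fh/(r\la)$ equals
\[
\Big(\frac{\rho_i}{r}\Big)^{M+1}\Big(\frac{F}{(\eta-a_i)^M}+o(1)\Big)\ \text{ for } i\in J,\qquad
\frac{\rho_i^{M+1}}{r(y_j-y_i)^M}\big(F+o(1)\big)\ \text{ for } i\notin J.
\]
The summands with $i\notin J$ tend to zero, by \eqref{Eq.Choice.of.M}. For $|J|\ge2$ so do the others, by \eqref{Eq.J.big}. For $J=\{j\}$ one has $F=\eta^M$, and the remaining summand tends to $\kappa^{M+1}$. In all cases
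\begin{equation}\label{Eq.Basic.Zoom}
\frac{G}{r\la}\ \longrightarrow\ \bar G=\zeta\cdot\cD F(\eta,\zeta)-\kappa^{M+1}.
\end{equation}
This polynomial has the following properties.
\begin{enumerate}[\bf i.]
\item Its leading form, $\zeta\cdot\cD(\eta^{M|J|})$, is square-free.
\item If $\kappa\ne0$, then $\bar G$ has no critical zeros. Indeed, it is a homogeneous polynomial minus a non-zero constant.
\item If $\kappa=0$, then its critical zeros are among the points $(a_i,0)$, $i\in J$. Indeed, either $F$ is a power of $\eta$, or $a_i\ne0$ for some $i\in J$, and then $F(a_i\eta)$ is proportional to $F_{ij}(\eta)$. Thus, by the choice of $c$, there are no critical zeros off $V(\zeta)$. And on $V(\zeta)$ one has $\di_\zeta\bar G=F(\eta)$.
\end{enumerate}

\medskip\noindent{\bf Step 2.} Now take arbitrary centres $p=(y,z)$. Put
\[
R:=|z|+\min_i\big(|y-y_i|+|\rho_i|\big)>0.
\]
We can assume that the minimum is attained at a fixed index $j$. Apply Step 1 with the radii $R$. We get polynomials $H(\eta,\zeta)$ that converge to some $\bar G$ as in \eqref{Eq.Basic.Zoom}. Write $p=(y_j,0)+R\cdot\tilde p$. The points $\tilde p$ are bounded, thus we can assume $\tilde p\to\bar p=(\eta_0,\zeta_0)$.

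We claim that $\bar p$ is not a critical zero of $\bar G$. For $\kappa\ne0$ this is property ii. For $\kappa=0$ one has $\rho_i=o(R)$ for all $i\in J$. Then the definition of $R$ gives $|\zeta_0|+|\eta_0-a_i|\ge1$ for all $i\in J$, and property iii. applies.

Take any zoom with the centres $p$ and some radii $r$. There are two cases.
\begin{itemize}
\item $R=O(r)$. Then $p=(y_j,0)+O(r)$ and $\rho_j=O(r)$. Thus the zoom is of the form \eqref{Eq.Basic.Zoom}, up to a translation and a constant factor.
\item $\ep:=r/R\to0$. The zoom is a limit of multiples of $H(\tilde p+\ep\cdot(\eta,\zeta))$. The terms of degree $\ge2$ of this polynomial are $O(\ep^2)$. By the claim, the part of degree $\le1$ has norm at least $const\cdot|\ep|$. Thus the zoom has degree $\le1$.
\end{itemize}
In both cases the leading form is square-free. By Lemma \ref{Thm.Zoom.Criterion} the curves $V(G_x)$, for small $x\ne0$, are LNE with a common constant $K$.

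The claim also shows that $G_x$ has no critical zeros for small $x\ne0$. (Otherwise take them as the centres $p$.)

\medskip\noindent{\bf Step 3.} The form $G_0=z\cdot\cD(y^D)$ is square-free. Together with Step 2 this shows that $G$ has no critical zeros near $o$, except for $o$. Thus $X$ is reduced, with an isolated singularity.

The expression $G$ is homogeneous of degree $D+1$ in $z$, $\{y-y_j\}$, $\{\rho_j\}$. Hence $mult(X)=D+1$, and each plane section of $X$ has Milnor number at least $D^2$. The section $X\cap V(x)$ consists of $D+1$ distinct lines, thus it attains this minimum. For an isolated hypersurface singularity, a hyperplane whose section has the minimal Milnor number is not a limit of tangent hyperplanes, \cite{Teissier}, \cite{HL}. Therefore $\|dx|_{T_pX}\|\ge\theta>0$ for all $p\in X\smin o$ near $o$. Consequently a path of length $\ell$ in the punctured $x$-disc lifts to $X$, along the gradient of $x|_X$, as a path of length $\le\ell/\theta$.

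Take $p,q\in X\smin V(x)$ near $o$. Join $x(p)$ to $x(q)$ in $\C^*$ by a path of length $\le2\|p-q\|$. Lift this path, starting at $p$. Its end $p'$ lies in the same section as $q$. Hence
\[
d_X(p,q)\le\tfrac2\theta\|p-q\|+K\|p'-q\|\le\Big(\tfrac2\theta+K\big(1+\tfrac2\theta\big)\Big)\|p-q\|.
\]
The set $X\smin V(x)$ is dense in $X$ for the inner metric, because $X\smin o$ is a manifold and $X$ contains a line through $o$. Thus the bound extends to all the points near $o$, and $X$ is LNE.

\medskip\noindent{\bf Step 4.} Let a point $(x,y)$, with $x\ne0$, tend to $o\in Z$. Put $\de=\min_i|y-y_i|$, and let the minimum be attained at $j$. By Lemma \ref{Thm.Horns}(2) one has $\rho_i/(y-y_i)\to0$ for all $i$. In particular $\rho_j=o(\de)$, and the $j$-th summand of $h$ is $o(\rho_j)$. For $i\ne j$ one has $|y-y_i|\ge|y_i-y_j|/2$, thus the $i$-th summand is $o(\rho_j)$ by \eqref{Eq.Choice.of.M}. The derivatives of $y_i,\rho_i$ are bounded. Therefore
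\[
h=o(\de),\qquad\qquad dh=O\Big(\sum_i\Big|\frac{\rho_i}{y-y_i}\Big|^M\Big)=o(1).
\]
(The differentials are measured in the coordinates $x,y$.) The quotient $\di_y^if/f$ is a homogeneous polynomial of degree $i$ in the functions $\frac1{y-y_l}$. Thus it is $O(\de^{-i})$, and its differential is $O(\de^{-i-1})$. For $g_i:=h^i\cdot\di_y^if/f$, $i=1,\dots,D$, we get
\[
g_i=o(1),\qquad\qquad dg_i=O(1/\de).
\]
As $Z$ is normal, $h$ and $g_1,\dots,g_D$ extend to holomorphic functions on $(Z,o)$ that vanish at $o$.

Substitute $z=hw$ into \eqref{Eq.G}:
\[
G=fh\cdot\Big(w\big(1+\sum_ic_ig_iw^i\big)-1\Big).
\]
By the implicit function theorem the bracket has a holomorphic root $w=w(g_1,\dots,g_D)$, with $w(0)=1$. Put $\phi=h\cdot w(g_1,\dots,g_D)$. We have obtained a holomorphic map $(x,y,\phi):(Z,o)\to X$. Let us verify the two conditions of Lemma \ref{Thm.Recognition}.
\begin{enumerate}[\bf i.]
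\item One has $d\phi=w\cdot dh+h\sum_i\frac{\di w}{\di g_i}dg_i=o(1)$.
\item Use the chart \eqref{Eq.Chart.EQ}, with $|\eta|\gg1$. For $u\to0$ one has $h/\rho_j\to\eta^{-M}$, locally uniformly in $\eta$, by \eqref{Eq.Choice.of.M}. The restriction $w|_{E_Q}$ is holomorphic at $\eta=\infty$, with the value $1$. Since $\di_y\phi=\di_\eta(\phi/\rho_j)$, we get
\[
\di_y\phi|_{E_Q}=\frac{d}{d\eta}\big(\eta^{-M}\cdot w|_{E_Q}\big)=-M\eta^{-M-1}+O(\eta^{-M-2}).
\]
This function is non-constant.
\end{enumerate}
Therefore $(Z,o)$ is a germ of $\Nash(X)$.
\end{proof}

\subsection{Iterated Nash transforms}\label{Sec.Iterated}
Take a sandwich datum, with the charts \eqref{Eq.Chart}. At each $Q$ perform $n+1$ successive blowups. Each time the centre is the point where the strict transform of $C_Q$ meets the exceptional curve. The resulting chart is $y=\gamma(u)+u^{2n+1}s''$. Let $Q'$ be its origin, and let $C_{Q'}=V(s'')$. We call this new datum the {\em double} of the initial one. Its Puiseux data is $(y_j,\rho_j^2)$, for any generic choice of $(x,y)$.

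The new curve $A'$ is obtained from $A$ by attaching chains of $(-2)$-curves. For minimal singularities the Nash transform extracts the midpoints of such chains, \cite[III.5.4]{Spivakovsky}. The next statement is an analogue for arbitrary sandwiched germs.

\begin{Proposition}\label{Thm.Doubling}
Let $(Z,o)$ and $(Z',o)$ be associated to a sandwich datum and to its double. Then $(Z,o)$ is isomorphic to the germ of $\Nash(Z')$ at a point over $o$.
\end{Proposition}
\begin{proof}
The new surface $S'$ is obtained from $S$ by blowups off $A$, and $A\subset A'$. This gives a holomorphic map $(Z,o)\to(Z',o)$ over $\C^2$. By Lemma \ref{Thm.Horns}(2) the function $\phi_3:=\sum_j\frac{\rho_j^2}{y-y_j}$ tends to zero at $o\in Z'$, hence it is holomorphic there. Complete it to an embedding $(x,y,\phi_3,\dots,\phi_N)$ of $(Z',o)$. We verify the conditions of Lemma \ref{Thm.Recognition}.
\begin{enumerate}[\bf i.]
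\item Let $\phi\in\cO_{(Z',o)}$. By Lemma \ref{Thm.Horns}(2) there exists $\ep>0$ such that $\phi$ is holomorphic and bounded on the set
\[
\big\{0<|x|<\ep,\quad |y|<\ep,\quad |y-y_j|>|\rho_j|^2/\ep\ \text{ for all } j\big\}.
\]
Take a point $(x,y)$ close to $o\in Z$, with $x\ne0$. Then $|y|<\ep/4$ and $|y-y_j|\ge|\rho_j|$ for all $j$. In the line $\{x=const\}$ take the domain bounded by the circle of radius $\ep/2$ about zero and by the circles of radii $2|\rho_j|^2/\ep$ about the points $y_j$. The small circles bound disjoint discs, by Lemma \ref{Thm.Horns}(1). Cauchy's formula for this domain gives
\[
|\di_y\phi|\le const\cdot\Big(1+\sum_j\frac{|\rho_j|^2}{|y-y_j|^2}\Big)\le const\cdot(1+d).
\]
Thus the derivative of $\phi$ along the lines $\{x=const\}$ is bounded near $o\in Z$. This holds for each generic linear form $x$. Taking two such forms we bound all the first derivatives.
\item By \eqref{Eq.Chart.EQ} and Lemma \ref{Thm.Horns}(1) one has $\di_y\phi_3|_{E_Q}=-\eta^{-2}$.\qedhere
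\end{enumerate}
\end{proof}

\begin{Corollary}\label{Thm.Iterated}
For each sandwiched singularity $(Z,o)$ and each $k\ge1$ there exists an LNE hypersurface $X\subset(\C^3,o)$, with an isolated singularity, such that $(Z,o)$ is a germ of $\Nash^k(X)$.
\end{Corollary}
\begin{proof}
Double the datum $k-1$ times, to get the germs $Z=Z_1,Z_2,\dots,Z_k$. Apply Theorem \ref{Thm.Realization} to $Z_k$. By Proposition \ref{Thm.Doubling} the space $\Nash^l(X)$ contains the germ $Z_{k+1-l}$, for $l=1,\dots,k$.
\end{proof}

\subsubsection{An example: the answer to the question of Fantini and Pichon}\label{Sec.Example}
\begin{Corollary}
For $e\ge5$ the germ $X_e=V\big(z(y^2+z^2-x^3)-2x^ey\big)\subset(\C^3,o)$ is LNE and has an isolated singularity. The space $\Nash(X_e)$ has a non-LNE singular point. For $e=5\cdot2^{k-1}$ each of the spaces $\Nash(X_e),\dots,\Nash^k(X_e)$ has such a point.
\end{Corollary}
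\begin{proof}
Take the cusp $V(y^2-x^3)$. Resolve it by three blowups, and blow up $e-4$ more points along its strict transform. Let $C_Q$ be the final strict transform. The chart \eqref{Eq.Chart} is $x=u^2$, $y=u^3+u^{e-1}s$. Thus $y_{1,2}=\pm x^{3/2}$ and $\rho_1^2=\rho_2^2=x^e$.

Condition \eqref{Eq.Choice.of.M} holds with $M=1$, as $e-\frac32>\frac e2$. Then $f=y^2-x^3$ and $fh=2x^ey$. One has $\cP=\{y,\ y^2,\ y^2-y\}$. For $c=(0,\frac12)$ the operator $\cD$ sends these polynomials to $y$, $y^2+z^2$, $y^2-y+z^2$. Thus $c$ satisfies the conclusions of Lemma \ref{Thm.Generic.c}, and \eqref{Eq.G} defines $X_e$.

By Theorem \ref{Thm.Realization} the germ $X_e$ is LNE, and $\Nash(X_e)$ has a rational singularity whose minimal resolution graph is
\[
\begin{array}{ccccc}
(-3)&\text{---}&(-2)&\text{---}&\overbrace{(-2)\text{ --- }\cdots\text{ --- }(-2)}^{e-4}\\
&&|&&\\
&&(-2)&&
\end{array}
\]
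Here a $(-2)$-curve meets three other curves. Therefore this singularity is not minimal, and not LNE, \S\ref{Sec.Notations}.iv. Doubling the datum replaces $e$ by $2e$. Thus the last statement follows from Proposition \ref{Thm.Doubling}.
\end{proof}

\begin{Remark}
\begin{enumerate}[\bf i.]
\item There is no normal example of multiplicity two. Such a germ is a hypersurface, and its tangent cone is reduced, \cite{FS}. Hence it is of type $A_n$. Then $\Nash(X)$ is a normal toric surface, and its singularities are minimal.
\item One could read the question without the normalization. Then the answer is negative for a simpler reason. Let $X$ be the cone over a smooth plane cubic. This germ is LNE. The map $(p,T)\to(o,T)$ is a Lipschitz retraction of the Nash modification onto the dual curve. The dual curve has cusps, while a Lipschitz retract of an LNE germ is LNE.
\end{enumerate}
\end{Remark}

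\subsection{The converse, for surface germs with arbitrary singularities}\label{Sec.Converse}
\begin{Theorem}\label{Thm.Converse}
Let $X\subset(\C^N,o)$ be a reduced LNE germ of pure dimension two. Then the germ of $\Nash(X)$ at each point $P$ over $o$ is sandwiched.
\end{Theorem}
We restrict a covering $X\to(\C^2,o)$ to the lines transverse to its discriminant. This technique is used for normal surfaces in \cite{BNP}, \cite{NPP1}, and for germs with arbitrary singularities in \cite{KM}.
\begin{proof}
\begin{itemize}
\item In Step 1 we bound the distance between the sheets from below, and control the variation of their slopes.
\item In Step 2 we show that near $P$ the covering is injective on each connected component of a section.
\item In Step 3 we separate these components, and apply Lemma \ref{Thm.Injective.Sandwiched}.
\end{itemize}

\medskip\noindent{\bf Step 1.} Let $T$ be the limit of tangent planes that corresponds to $P$. Choose linear coordinates $(x,y,z)$, where $z=(z_3,\dots,z_N)$, such that $T=V(z)$ and $\pi=(x,y):X\to(\C^2,o)$ is finite. Take a curve germ $\De\subset(\C^2,o)$ that contains the discriminant of $\pi$ and the image of $Sing(X)$. Then $X^\circ:=X\smin\pi^{-1}\De$ is an unramified covering of the complement of $\De$. We consider $X^\circ$ also as a subset of $\Nash(X)$.

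Call the functions $\di_xz_i$, $\di_yz_i$ on $X^\circ$ the {\em slopes}. They are meromorphic on $X$. On $\Nash(X)$ they are holomorphic near $P$, and vanish at $P$. Enlarge $\De$ so that on each component of $X^\circ$ each slope vanishes either identically or nowhere.

Now change $(x,y)$ linearly, keeping the same functions as the slopes, to make $V(x)$ non-tangent to $\De$. For $t\ne0$ consider the finite set $\De_t=\De\cap V(x-t)$ as a subset of $\C$. Its points are Puiseux series in $t$, of size $O(t)$ and with bounded derivatives. Therefore the function $\de(x,y):=\dist(y,\De_x)$ satisfies $\de\le const\cdot\dist((x,y),\De)$. We need two estimates, both near $o$ and off $V(x)$.
\begin{enumerate}[\bf i.]
\item Let $q\ne q'\in X^\circ$, with $\pi(q)=\pi(q')$. The covering is trivial over the ball of radius $\dist(\pi(q),\De)$ about $\pi(q)$. Thus the projection of any path from $q$ to $q'$ leaves this ball. As $X$ is LNE, for some constant $\theta>0$ we get
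\begin{equation}\label{Eq.Sheets.Far}
\|q-q'\|\ge\theta\cdot\de(\pi(q)).
\end{equation}
\item Let $a$ be a slope. The number of isolated points in the fibres of the map $(x,a)$ is bounded by some $\nu$. (This is the uniform finiteness for relatively compact subanalytic sets, \cite[\S3]{BiMi}, applied to the graph of $a$ in $X\times\P^1$.) In the line $V(x-t)$ take the disc of radius $\de(t,y)$ about $y$. A non-constant branch of $a$ on this disc has no zeros, and takes each value at most $\nu$ times. Hence the image of $\log a$ contains no disc of radius $4\nu$. By Bloch's theorem, for a constant $C$ that depends on $\nu$ only,
\begin{equation}\label{Eq.Harnack}
|\di_ya|\le C\cdot|a|/\de.
\end{equation}
\end{enumerate}

\medskip\noindent{\bf Step 2.} We claim: if a neighborhood $P\in\Om\subset\Nash(X)$ is small enough, then for $t\ne0$ the function $y$ is injective on each connected component of $\Om\cap X^\circ\cap V(x-t)$.

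Suppose not. The covering $X^\circ\cap V(x-t)$ is defined over a disc punctured at $\De_t$. Extend it topologically over $\C\smin\De_t$, and apply Lemma \ref{Thm.Short.Paths}. We get $b\in\Om$ and points $q\ne q'$ of one fibre. They are joined, through $b$, by a path of quasi-hyperbolic length $\le2L$. Here $L$ does not depend on $t$ or $\Om$.

Along this path $\de$ changes at most by the factor $e^{2L}$. Thus the projection of the path has Euclidean length $\le2Le^{2L}\de(\pi(q))$. In particular, for small $\Om$ the path remains in $X$, close to $o$. Let $\ep(\Om)$ be the supremum of the absolute values of the slopes on $\Om$. By \eqref{Eq.Harnack} the slopes along the path are at most $e^{CL}\ep(\Om)$. Integrating $dz$ we get
\[
\|q-q'\|=\|z(q)-z(q')\|\le const\cdot\ep(\Om)\cdot\de(\pi(q)).
\]
But $\ep(\Om)\to0$ as $\Om$ shrinks to $P$. This contradicts \eqref{Eq.Sheets.Far}, and proves the claim.

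\medskip\noindent{\bf Step 3.} Take for $\Om$ a small Milnor tube of the function $x$ at $P$. Then $x$ maps $\Om\smin V(x)$ onto a punctured disc as a locally trivial fibration, \cite{Le}. Its fibres are smooth curves. The total space is connected, as $\Nash(X)$ is normal.

Let $k$ be the number of connected components of a fibre. The monodromy permutes them cyclically. Hence the image of $\pi_1(\Om\smin V(x))$ in $\pi_1(\C^*)=\Z$ is $k\Z$. Thus $\tau:=x^{1/k}$ is single-valued, and by normality it extends holomorphically to $\Om$. The non-zero levels of $\tau$ are precisely the connected components of the non-zero levels of $x$. They remain connected when one removes the finitely many points lying over $\De$.

By Step 2 the map $(\tau,y):(\Nash(X),P)\to(\C^2,o)$ is injective on $\Om\cap X^\circ\smin V(x)$, i.e. off a curve. Lemma \ref{Thm.Injective.Sandwiched} finishes the proof.
\end{proof}

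\begin{Remark}
In dimension three the normalized Nash transform of an LNE germ need not even have rational singularities. Let $g(x_1,x_2,x_3)$ define a smooth cubic, and let $g_5(x_0,\dots,x_3)$ be a generic quintic form. The surface $W=V(x_0g_5-g^2)\subset\P^3$ has only nodes. Therefore the cone $X\subset\C^4$ over $W$ has an LNE link, and is LNE, \cite[Proposition 2.8]{KPR}.

The Gauss map is regular on the blowup $\tilde W$ of the nodes. Thus the total space of $\cO_{\tilde W}(-1)$ is a resolution of $\Nash(X)$, with fibres of dimension $\le1$. The plane $V(x_0)$ is tangent to $W$ along the elliptic curve $V(x_0,g)$. Hence the strict transform $E$ of this curve, in the zero section, is contracted. As the fibres have dimension $\le1$, the first direct image of the structure sheaf surjects onto $H^1(E,\cO_E)\ne0$.
\end{Remark}

\end{document}
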